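# Irreducible manifolds carrying a Codazzi tensor with constant eigenvalues and higher rank are real flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Codazzi tensor with constant eigenvalues on an irreducible Riemannian manifold. We show that if $A$ is not scalar and commutes with a Codazzi tensor other than $aA+b\,\mathrm{Id}$, then the manifold is locally isometric to an orbit of the isotropy representation of a symmetric space. We assume neither homogeneity, nor completeness, nor an immersion. We deduce the list of all irreducible Euclidean Lie algebras carrying such a tensor.

## 1. Introduction

A field $A$ of symmetric endomorphisms on a Riemannian manifold $(M,\langle\,,\rangle)$ is a *Codazzi tensor* if
$$(\nabla_XA)Y=(\nabla_YA)X$$
for all vector fields $X,Y$. The curvature is harmonic exactly when the Ricci operator is such a tensor [4], and this led D'Atri [7] to study left invariant Codazzi tensors on Lie groups. Invariant tensors have constant eigenvalues, and parallel ones are trivial examples. The question underlying the subject is therefore the following.

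**Problem 1.** *Determine the Riemannian manifolds, and in particular the Lie groups, which carry a non parallel Codazzi tensor with constant eigenvalues.*

There is no invariant example on nilpotent Lie groups [7], on solvable Lie groups [6], or on naturally reductive spaces [15]. The case of the Ricci operator was studied in [1] for solvable Lie groups and for Lie groups of dimension at most six, and in [5] for homogeneous spaces of dimension five. In the course of their computations, Aberaouze and Boucetta [1] found non parallel Codazzi operators on $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. Further examples are the shape operators of isoparametric hypersurfaces of spheres, and those of parallel normal fields of *real flag manifolds*, the orbits of isotropy representations of symmetric spaces. Thorbergsson's theorem [21] and its relatives [9, 11, 17] characterize real flag manifolds among submanifolds of Euclidean space. In Problem 1, however, no immersion is given.

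Let $A$ be a non scalar Codazzi tensor with constant eigenvalues. We say that $A$ has *higher rank* if it commutes with a Codazzi tensor which is not of the form $aA+b\,\mathrm{Id}$ with $a,b\in\mathbb R$, and that it has *rank two* otherwise. We reduce Problem 1 to irreducible manifolds and solve it in higher rank: the manifold is locally a real flag manifold, and all its Codazzi tensors are shape operators. This is an intrinsic form of Thorbergsson's theorem. For Lie groups it gives an explicit list, whose smallest member is the example of [1]. The hypothesis on the rank cannot be dropped. We do not classify the tensors of rank two, where the inhomogeneous hypersurfaces of [10] must also be taken into account.

In Section 2, we collect the curvature identities and the facts on flag manifolds that we need. In Section 3, we prove a splitting theorem valid in any rank. Section 4 contains the main result, Theorem 4.1. Its proof constructs a normal bundle and a second fundamental form out of the curvature tensor and $\nabla A$. Section 5 treats Lie groups.

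## 2. Preliminaries

Manifolds are smooth and connected. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$.

Let $A$ be a Codazzi tensor with distinct constant eigenvalues $\lambda_1,\dots,\lambda_r$ and eigenbundles $E_1,\dots,E_r$ of ranks $m_1,\dots,m_r$. The component of a vector $X$ in $E_i$ is denoted by $X_i$. Put
$$C_XY=C(X,Y)=(\nabla_XA)Y,\qquad C(X,Y,Z)=\langle C_XY,Z\rangle .$$
The cubic form $C$ is totally symmetric. Write $\nabla=D+S$, where $D_XY=\sum_i(\nabla_XY_i)_i$ is a metric connection preserving each $E_i$. For $Y\in E_j$ and $Z\in E_k$, the definition of $C$ and the Ricci identity give
$$C(X,Y,Z)=(\lambda_j-\lambda_k)\langle S_XY,Z\rangle, \tag{1}$$
$$(\nabla_UC)(V,Y,Z)-(\nabla_VC)(U,Y,Z)=(\lambda_j-\lambda_k)R(U,V,Y,Z). \tag{2}$$
So $C$ vanishes whenever two of its arguments lie in the same eigenspace. For $X\in E_i$, the derivative $\nabla_X$ preserves $E_i$ and $E_i^\perp$. In particular, $E_i$ is integrable with totally geodesic leaves.

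Every Codazzi tensor satisfies
$$R(X,Y)AZ+R(Y,Z)AX+R(Z,X)AY=0, \tag{3}$$
and, by a theorem of Derdziński and Shen ([8], [4, 16.14]),
$$R(E_i,E_j,E_k,E_l)=0\quad\text{unless}\quad\{i,j\}=\{k,l\}. \tag{4}$$
For $X,X'\in E_i$, define $J_{X,X'}$ on $E_i^\perp$ by $\langle J_{X,X'}Y,Y'\rangle=R(Y,X,X',Y')$. By (4) and the first Bianchi identity, this is a symmetric endomorphism, it is symmetric in $X,X'$, and it preserves each $E_j$ with $j\ne i$.

Formula (5) below is known, see [7, 14, 15].

**Proposition 2.1.** *Let $X\in E_i$ and let $B=(A-\lambda_i)^{-1}$ on $E_i^\perp$. Along the geodesic tangent to $X$, we have $B'=-BC_XB$ and $B''=-J_{X,X}B$. For $Y\in E_j$ with $j\ne i$,*
$$R(X,Y,Y,X)=2\sum_{k\ne i,j}\frac{|C(X,Y)_k|^2}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}. \tag{5}$$

*Proof.* For $Y,Z\perp E_i$, we have $S_YX=-BC_XY$. Differentiating $C(X,X,Z)=0$ gives $(\nabla_YC)(X,X,Z)=2\langle BC_XY,C_XZ\rangle$. By (2), along the geodesic and on $E_i^\perp$,
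$$(C_X)'=2C_XBC_X+B^{-1}J_{X,X}.$$
This gives $B''$. For $Y\in E_j$, differentiating $C(X,Y,Y)=0$ gives $\langle (C_X)'Y,Y\rangle=-2\sum_{k\neq j}|C(X,Y)_k|^2/(\lambda_j-\lambda_k)$. Comparing the two expressions gives (5). ∎

Let $(e_a)$ be an orthonormal basis of $E_i^\perp$ with $Be_a=\mu_ae_a$. Symmetrizing (5), we get, for any real numbers $w_a$,
$$\sum_a\mu_aw_aR(X,e_a,e_a,X)=\sum_{\mu_a\ne\mu_b}\mu_a^2\mu_b^2\,\frac{w_a-w_b}{\mu_a-\mu_b}\,C(X,e_a,e_b)^2. \tag{6}$$

Put $\mathcal S_i=S^2E_i$ and $\mathcal S=\bigoplus_i\mathcal S_i$, and denote the symmetric product by a dot. For $i\ne j$, define $\Gamma$ on $\mathcal S_i\times\mathcal S_j$ by
$$\Gamma(X\cdot X',Y\cdot Y')=R(X,Y,Y',X').$$
In a submanifold, $\Gamma$ would be the scalar product of two values of the second fundamental form. Our main task will be to define it on $\mathcal S_i\times\mathcal S_i$.

For distinct $i,j,k$ and $X\in E_i$, $Y\in E_j$, $Z\in E_k$, put
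$$\rho(X,Y,Z)=(\lambda_j-\lambda_k)X\cdot C(Y,Z)_i+(\lambda_k-\lambda_i)Y\cdot C(Z,X)_j+(\lambda_i-\lambda_j)Z\cdot C(X,Y)_k. \tag{7}$$
When $i$ is fixed, we write $\tau=(Y,Z)$, $U_\tau=(\lambda_j-\lambda_k)C(Y,Z)_i$ and $\rho(X,Y,Z)=X\cdot U_\tau+\hat\rho(X,\tau)$. For $X',X''\in E_i$ and $J=J_{X',X''}$, we put
$$\begin{aligned}\phi_\tau(X;X',X'')&=-\Gamma(\hat\rho(X,\tau),X'\cdot X'')\\&=(\lambda_i-\lambda_k)C(X,JY,Z)+(\lambda_j-\lambda_i)C(X,Y,JZ).\end{aligned} \tag{8}$$

**Proposition 2.2.** *Let $i,j,k$ be distinct, $X,X',X''\in E_i$, $Y\in E_j$, $Z\in E_k$ and $\tau=(Y,Z)$.*

1. *$D_Z\Gamma=0$ on $\mathcal S_i\times\mathcal S_j$.*
2. *For $\sigma\in\mathcal S_j$, the expression $(D_X\Gamma)(X'\cdot X'',\sigma)$ is symmetric in $X,X',X''$.*
3. *$\Gamma(\rho(X,Y,Z),\mathcal S_l)=0$ for $l\notin\{i,j,k\}$.*
4. *$\phi_\tau(X;X',X'')-\phi_\tau(X';X,X'')=R(X,X',X'',U_\tau)$.*

*Proof.* We use two consequences of (4). First, $\nabla R$ and $DR$ agree on $E_i\times E_j\times E_j\times E_i$. Second, if $V\in E_l$, then $\nabla_VR$ vanishes when one of its four arguments lies in $E_l$ and the other three lie in $E_l^\perp$.

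Let $Y'\in E_j$. The second Bianchi identity for $(Z,X,Y)$, evaluated on $(Y',X')$, gives item 1. The identity for $(X,X',Y)$, evaluated on $(Y',X'')$, gives item 2.

Let $V,V'\in E_l$ with $l\ne j,k$, and $J=J_{V,V'}$. By (1) and (4), for any vector $W$,
$$(\nabla_WR)(Y,V,V',Z)=\frac{C(W,JY,Z)-C(W,Y,JZ)}{\lambda_j-\lambda_k}. \tag{9}$$
If also $l\ne i$, the Bianchi identity for $(X,Y,V)$ on $(V',Z)$ reads $(\nabla_XR)(Y,V,V',Z)=(\nabla_YR)(X,V,V',Z)$. By (9), this is
$$(\lambda_j-\lambda_k)C(JX,Y,Z)+(\lambda_k-\lambda_i)C(X,JY,Z)+(\lambda_i-\lambda_j)C(X,Y,JZ)=0,$$
which is item 3.

Finally, (1) and (4) give
$$(\lambda_i-\lambda_k)(\nabla_YR)(X,X',X'',Z)=R(X,X',X'',C(Y,Z)_i)-C(X,Y,J_{X',X''}Z)+C(X',Y,J_{X,X''}Z).$$
Substitute this, and (9) with $l=i$, in the Bianchi identity for $(Y,X,X')$ on $(X'',Z)$. Multiplying by $(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)$ gives item 4. ∎

We now recall the model spaces; see [3]. Let $\mathfrak u=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a noncompact simple real Lie algebra with Killing form $\beta$, and let $K=\exp(\mathrm{ad}\,\mathfrak k)$ act on $\mathfrak p$. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian and $\mathfrak k=\mathfrak k_0\oplus\bigoplus_{\alpha>0}\mathfrak k_\alpha$ the restricted root decomposition. For $0\ne x\in\mathfrak a$, denote by $\mathfrak k_x$ the isotropy algebra and put
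$$\mathfrak a_x=\{y\in\mathfrak a:\ \alpha(y)=0\text{ whenever }\alpha(x)=0\}.$$
The tangent space at $x$ of the real flag manifold $K\cdot x$ is identified with the orthogonal sum of the $\mathfrak k_\alpha$ with $\alpha(x)\ne0$. Its local parallel normal fields are the fields $k\cdot x\mapsto-k\cdot y$ with $y\in\mathfrak a_x$. The metric and the corresponding shape operators are given by
$$\langle\,,\rangle|_{\mathfrak k_\alpha}=-\alpha(x)^2\beta,\qquad A^y|_{\mathfrak k_\alpha}=\frac{\alpha(y)}{\alpha(x)}\,\mathrm{Id}. \tag{10}$$
The $A^y$ are commuting $K$-invariant Codazzi tensors.

An immersion has *constant principal curvatures* if its shape operators have constant eigenvalues along every normal field that is parallel along a curve.

**Theorem 2.1** (Heintze–Olmos–Thorbergsson [11], Terng [20], Thorbergsson [21]). *Let $M$ be simply connected and irreducible, and let $f:M\to\mathbb R^N$ be a full isometric immersion with constant principal curvatures. If $f$ has three linearly independent parallel normal fields then, up to a Euclidean isometry, $f(M)$ is an open subset of a real flag manifold $K\cdot x\subset\mathfrak p$.*

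Indeed, by [11] and [20], a principal holonomy tube of $f$ extends to a complete isoparametric submanifold, and $f(M)$ is open in it or in one of its focal manifolds. This submanifold is full and irreducible, and its codimension is at least the number of independent parallel normal fields of $f$. So [21] applies.

## 3. A Codazzi tensor with constant eigenvalues splits off its parallel part

Put $\mathcal N_i=\{X\in E_i:\nabla_XA=0\}$ and $\mathcal N=\bigoplus_i\mathcal N_i$.

**Theorem 3.1.** *Let $A$ be a Codazzi tensor with constant eigenvalues. Then $\mathcal N$ is a parallel distribution. If $M$ is complete and simply connected, then*
$$M=M_0\times M_1\times\dots\times M_p,\qquad A=A_0\oplus A_1\oplus\dots\oplus A_p,$$
*where $A_0$ is parallel and, for $s\ge1$, $M_s$ is irreducible and $A_s$ is a non parallel Codazzi tensor on $M_s$.*

*Proof.* Fix $i$. For $j\ne i$, let $T_j$ be the quadratic form $X\mapsto\mathrm{tr}(J_{X,X}|_{E_j})$ on $E_i$. Let $q_i$ be the quadratic form $X\mapsto\mathrm{tr}\big((BC_XB)^2\big)$, which is nonnegative with kernel $\mathcal N_i$. Taking $w_a=1$ and then $w_a=\mu_a$ in (6), we get
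$$\sum_{j\ne i}\frac{T_j}{\lambda_j-\lambda_i}=0,\qquad\sum_{j\ne i}\frac{T_j}{(\lambda_j-\lambda_i)^2}=q_i. \tag{11}$$
The first relation is Cartan's identity (see [14]).

By Proposition 2.2(1), $T_j$ is $D$-parallel along $E_k$ for $k\ne i,j$. The first relation in (11) expresses $T_j$ through the other $T_k$, so $T_j$ is also $D$-parallel along $E_j$. Hence $q_i$ is $D$-parallel along $E_i^\perp$.

Along $E_i$, the tensor $Dq_i$ is totally symmetric, by Proposition 2.2(2). Moreover, $(D_Xq_i)(X,X)=2\,\mathrm{tr}(B'B'')=0$, because $B''$ is block diagonal and the diagonal blocks of $B'$ vanish. Thus $Dq_i=0$ and $\mathcal N_i$ is $D$-parallel. By (1), $S$ vanishes on $\mathcal N_i$, so $\mathcal N_i$ is parallel.

Let $V$ be a parallel $A$-invariant distribution. For $X\in V$ and $Y\perp V$, we have $(\nabla_XA)Y=(\nabla_YA)X\in V\cap V^\perp=0$. So $A$ splits together with the metric. Taking $V=\mathcal N$ gives $M_0$, and we may now assume $\mathcal N=0$.

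Suppose $R(\cdot,\cdot)X=0$. Then (4) and (11) give $q_i(X_i)=0$ for all $i$, so $X=0$. In particular, there is no flat factor. Let $V$ be tangent to a de Rham factor, $X,Y\in V$ and $Z\perp V$. By (3), $R(X,Y)AZ=0$. So the component of $AZ$ in $V$ is annihilated by the whole curvature, and it vanishes. Hence $V$ is $A$-invariant. ∎

**Corollary 3.1.** *Suppose $M$ has irreducible holonomy and $A$ is not scalar. Then each $q_i$ is positive definite, and $E_i$ is spanned by the vectors $C(Y,Z)_i$. Every Codazzi tensor commuting with $A$ has constant eigenvalues.*

*Proof.* Since $A$ is not parallel, $\mathcal N=0$. This gives the first two assertions. For $Y\in E_j$ and $Z\in E_k$ with $j,k\ne i$, relation (1) gives
$$[Y,Z]_i=\Big(\frac1{\lambda_k-\lambda_i}-\frac1{\lambda_j-\lambda_i}\Big)C(Y,Z)_i. \tag{12}$$
So $E_i^\perp$ and its brackets span $TM$.

Let $A'$ be a Codazzi tensor commuting with $A$. For $X,X'\in E_i$ and $Z\perp E_i$,
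$$\langle(D_ZA')X,X'\rangle=\langle(\nabla_ZA')X,X'\rangle=\langle(\nabla_XA')Z,X'\rangle=0.$$
Therefore the traces of the powers of $A'|_{E_i}$ are constant along $E_i^\perp$, and hence on $M$. ∎

## 4. Irreducible manifolds with a Codazzi tensor of higher rank are real flag manifolds

Throughout this section, $M$ is simply connected with irreducible holonomy and carries a Codazzi tensor with constant eigenvalues and higher rank. We do not assume that $M$ is complete.

Choose a maximal vector space $\mathcal A$ of pairwise commuting Codazzi tensors containing this tensor and $\mathrm{Id}$, with $\dim\mathcal A\ge3$. By Corollary 3.1, its elements have constant eigenvalues, so $\dim\mathcal A\le\dim M$. From now on, $A$ denotes an element of $\mathcal A$ with the largest number of distinct eigenvalues, and we keep the notation of Section 2.

Each $A'\in\mathcal A$ acts on $E_i$ by a constant $n_i(A')$. The $n_i$ are distinct points of the affine space $\{n\in\mathcal A^*:n(\mathrm{Id})=1\}$, and they span $\mathcal A^*$. They play the role of the curvature normals of [20]. By a *line* we mean a line of this affine space.

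**Proposition 4.1.** *Let $\ell$ be a line.*

1. *If $C(E_i,E_j,E_k)\ne0$ at some point, then $n_i,n_j,n_k$ are collinear.*
2. *If $n_i\in\ell$, then $E_i$ is spanned by the vectors $C(Y,Z)_i$ with $Y\in E_j$, $Z\in E_k$ and $n_j,n_k\notin\ell$.*
3. *If $n_i,n_j,n_k$ are distinct points of $\ell$ and $n_l\notin\ell$, then $D_VC=0$ on $E_i\times E_j\times E_k$ for all $V\in E_l$.*

*Proof.* For $A'\in\mathcal A$, $Y\in E_j$ and $Z\in E_k$ with $j\neq k$,
$$\langle(\nabla_XA')Y,Z\rangle=\frac{n_j(A')-n_k(A')}{\lambda_j-\lambda_k}\,C(X,Y,Z).$$
The left side is totally symmetric, which gives item 1.

Put $E_\ell=\bigoplus_{n_a\in\ell}E_a$. Since $\dim\mathcal A\ge3$, there is a non scalar $A'\in\mathcal A$ whose kernel is exactly $E_\ell$. Apply Corollary 3.1 to $A'$. For $0\ne X\in E_i$, it gives $Y\in E_j$ and $Z\in E_k$, with $n_j,n_k\notin\ell$, such that $\langle(\nabla_XA')Y,Z\rangle\ne0$. Then $C(X,Y,Z)\ne0$, which proves item 2.

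By item 1, $C(E_\ell,E_\ell,E_\ell^\perp)=0$. Let $X\in E_i$, $Y\in E_j$, $Z\in E_k$. Then $\nabla_X$ preserves $E_\ell$, so $(\nabla_XC)(V,Y,Z)=0$. By (2) and (4), $(\nabla_VC)(X,Y,Z)=0$. Since $S_V$ maps $E_\ell$ into $E_\ell^\perp$, the same holds for $D_VC$. ∎

Item 3 is the intrinsic counterpart of a step in Olmos's proof [17] of Thorbergsson's theorem.

**Proposition 4.2.** *The pairing $\Gamma$ extends uniquely to a smooth symmetric bilinear form on $\mathcal S$ whose kernel contains all the elements $\rho(X,Y,Z)$. This form satisfies*
$$R(X,X',X'',U)=\Gamma(X\cdot U,X'\cdot X'')-\Gamma(X'\cdot U,X\cdot X'')\qquad(X,X',X'',U\in E_i).$$
*For $V\in E_l$, we have $D_V\Gamma=0$ on $\mathcal S^{(l)}=\bigoplus_{i\ne l}\mathcal S_i$.*

*Proof.* Fix $i$. In view of Proposition 2.2(3), we need a symmetric form on $\mathcal S_i$ such that
$$\Gamma(X\cdot U_\tau,X'\cdot X'')=\phi_\tau(X;X',X'')\quad\text{for all }\tau. \tag{13}$$
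The $U_\tau$ span $E_i$, so a solution is unique, and it is smooth if it exists at every point. We only need to consider pairs $\tau\in E_j\times E_k$ with $n_i,n_j,n_k$ collinear, since otherwise $U_\tau$ and $\phi_\tau$ vanish. Each such pair determines a line through $n_i$.

Put
$$\gamma(X\cdot U,X'\cdot X'')=\tfrac13\big(R(X,X',X'',U)+R(X,X'',X',U)\big).$$
By the symmetries of $R$, this is a symmetric bilinear form on $\mathcal S_i$, and
$$\gamma(X\cdot U,X'\cdot X'')-\gamma(X'\cdot U,X\cdot X'')=R(X,X',X'',U).$$
By Proposition 2.2(4), the trilinear form
$$\psi_\tau(X,X',X'')=\phi_\tau(X;X',X'')-\gamma(X\cdot U_\tau,X'\cdot X'')$$
is totally symmetric. We claim that, for all $\tau,\tau'$,
$$\psi_\tau(\cdot,\cdot,U_{\tau'})=\psi_{\tau'}(\cdot,\cdot,U_\tau). \tag{14}$$

Suppose first that $\tau$ and $\tau'$ determine different lines. Then they involve disjoint pairs of eigenspaces. By Proposition 2.2(3), $\Gamma(\hat\rho(X,\tau),X'\cdot U_{\tau'}+\hat\rho(X',\tau'))=0$. So
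$$\phi_\tau(X;X',U_{\tau'})=\Gamma(\hat\rho(X,\tau),\hat\rho(X',\tau'))=\phi_{\tau'}(X';X,U_\tau),$$
and (14) follows from the symmetry of $\gamma$.

Suppose now that $\tau$ and $\tau'$ determine the same line $\ell$. If $\tau''$ determines another line, the first case gives
$$\psi_\tau(\cdot,U_{\tau''},U_{\tau'})=\psi_{\tau''}(\cdot,U_\tau,U_{\tau'})=\psi_{\tau'}(\cdot,U_{\tau''},U_\tau).$$
These vectors $U_{\tau''}$ span $E_i$, by Proposition 4.1(2). This proves (14).

By (14), any linear relation among the $U_\tau$ also holds among the $\psi_\tau$. So there is a quadrilinear form $\Psi$ on $E_i$ with $\Psi(\cdot,\cdot,\cdot,U_\tau)=\psi_\tau$, and (14) shows that it is totally symmetric. The form $\Gamma=\gamma+\Psi$ satisfies (13) and the stated formula for $R$.

It remains to prove the last assertion. On $\mathcal S_i\times\mathcal S_j$ with $i\ne j$, it is Proposition 2.2(1). For $\mathcal S_i\times\mathcal S_i$, let $\ell$ be the line through $n_i$ and $n_l$. The space $E_i$ is spanned by the $U_\tau$ for which $\tau$ determines a line other than $\ell$, and such a line misses $n_l$. Transport $X,X',X''$ and $\tau$ by $D$ along a curve tangent to $E_l$. By Proposition 4.1(3), $U_\tau$ is $D$-parallel. By the same result, Proposition 2.2(1) and (8), $\phi_\tau(X;X',X'')$ is constant. We conclude by (13). ∎

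Put $\nu=\mathcal S/\ker\Gamma$, with the nondegenerate form $\langle\,,\rangle$ induced by $\Gamma$. We do not yet know that this form is positive. Denote the projection by $\pi:\mathcal S\to\nu$ and put
$$h(X,Y)=\pi\Big(\sum_iX_i\cdot Y_i\Big),\qquad\nu_i=\pi(\mathcal S_i),\qquad\langle A_\xi X,Y\rangle=\langle h(X,Y),\xi\rangle .$$
The map $\xi\mapsto A_\xi$ is injective, and $A_\xi$ preserves each $E_i$. Since $\pi\circ\rho=0$, we have, for $X\in E_i$, $Y\in E_j$, $Z\in E_k$ with $i,j,k$ distinct,
$$(\lambda_j-\lambda_k)C(A_\xi X,Y,Z)+(\lambda_k-\lambda_i)C(X,A_\xi Y,Z)+(\lambda_i-\lambda_j)C(X,Y,A_\xi Z)=0. \tag{15}$$
Together with Proposition 4.1(2), the relation $\pi\circ\rho=0$ also gives
$$\nu=\sum_{n_j\notin\ell}\nu_j\quad\text{for every line }\ell. \tag{16}$$

**Proposition 4.3.** *The space $\nu$ is a vector bundle, and it has a metric connection $\nabla^\perp$ for which $h$ satisfies the Gauss, Codazzi and Ricci equations. If $\xi$ is parallel along a curve, then the eigenvalues of each $A_\xi|_{E_i}$ are constant along this curve.*

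*Proof.* By (16), $\pi(\mathcal S^{(l)})=\nu$. So the rank of $\Gamma$ is that of its restriction to $\mathcal S^{(l)}$, which is constant along curves tangent to $E_l$. As this holds for every $l$, the rank is constant on $M$.

For $V\in E_l$ and a section $\sigma$ of $\mathcal S^{(l)}$, put $\nabla^\perp_V\pi(\sigma)=\pi(D_V\sigma)$, and extend linearly in $V$. Since $D_V\Gamma=0$ on $\mathcal S^{(l)}$, this is well defined and is a metric connection.

The Gauss equation
$$R(X,Y,Z,W)=\langle h(X,W),h(Y,Z)\rangle-\langle h(X,Z),h(Y,W)\rangle$$
follows from (4), the definition of $\Gamma$ and Proposition 4.2.

The Codazzi equation says that $\nabla h$ is totally symmetric. There are three cases.

- Let $X\in E_i$, $Y\in E_j$, $Z\in E_k$ with $i,j,k$ distinct. Then
$$(\nabla_Xh)(Y,Z)=\frac{h(Y,C(X,Z))-h(Z,C(X,Y))}{\lambda_j-\lambda_k},$$
and the symmetry in $X,Y$ is the relation $\pi(\rho(X,Y,Z))=0$.
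- Let $X,X'\in E_i$ and $Z\in E_k$ with $k\ne i$. Then $(\nabla_Zh)(X,X')=0$ by the definition of $\nabla^\perp$. Also $(\nabla_Xh)(Z,X')=0$, because $\nabla_X$ preserves $E_i$ and $E_i^\perp$.
- Let $X,X',X''\in E_i$. For $\sigma\in\mathcal S_j$ with $j\ne i$, we have $\langle(\nabla_Xh)(X',X''),\pi(\sigma)\rangle=(D_X\Gamma)(X'\cdot X'',\sigma)$. We conclude by Proposition 2.2(2) and (16).

Consider on $TM\oplus\nu$ the connection given by $\tilde\nabla_UV=\nabla_UV+h(U,V)$ and $\tilde\nabla_U\xi=-A_\xi U+\nabla^\perp_U\xi$. By the Gauss and Codazzi equations, its curvature $\tilde R$ annihilates $TM$. The Bianchi identity for $\tilde R$ then gives
$$\tilde R(U,V)h(W,Z)+\tilde R(V,W)h(U,Z)+\tilde R(W,U)h(V,Z)=0.$$
Take $U\in E_i$, $V\in E_j$, a line $\ell$ containing $n_i$ and $n_j$, and $W,Z\in E_k$ with $n_k\notin\ell$. We get $\tilde R(U,V)\nu_k=0$, so $\tilde R=0$ by (16). In particular, we obtain the Ricci equation
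$$R^\perp(U,V)\xi=h(U,A_\xi V)-h(V,A_\xi U). \tag{17}$$

Let $\xi$ be parallel along a curve tangent to $E_l$. For $j\ne l$, the operator $A_\xi|_{E_j}$ is $D$-parallel, so it has constant eigenvalues. If $X\in E_l$ is an eigenvector of $A_\xi$, there are eigenvectors $Y\in E_j$ and $Z\in E_k$ of $A_\xi$ with $C(X,Y,Z)\ne0$. By (15), the eigenvalue of $X$ lies in a fixed finite set. So the eigenvalues of $A_\xi|_{E_l}$ are constant too. The functions $\xi\mapsto\mathrm{tr}(A_\xi^m|_{E_i})$ are thus annihilated by the horizontal lift of each $E_l$, and hence by all horizontal vectors. ∎

**Proposition 4.4.** *The form on $\nu$ is positive definite, and $\xi\mapsto A_\xi$ is an isomorphism from the space of parallel sections of $\nu$ onto $\mathcal A$.*

*Proof.* *Step 1: each $\nu_i$ is positive definite.* The form
$$Q(\xi,\xi')=\sum_{j\ne i}(\lambda_j-\lambda_i)^{-2}\,\mathrm{tr}(A_\xi A_{\xi'}|_{E_j})$$
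is positive definite on $\nu$, by (16). Write $Q=\langle P\cdot,\cdot\rangle$. Then $P$ is diagonalizable, and $\langle\,,\rangle$ is positive definite on the sum of its eigenspaces with positive eigenvalue.

Given $\xi$, choose the basis in (6) so that $A_\xi e_a=c_ae_a$, and take $w_a=\mu_ac_a$. For $X\in E_i$, relation (15) reads
$$\frac{w_a-w_b}{\mu_a-\mu_b}\,C(X,e_a,e_b)=C(A_\xi X,e_a,e_b).$$
So (6) gives $Q(h(X,X),\xi)=\langle q_iX,A_\xi X\rangle$, where $q_i$ is now regarded as a symmetric endomorphism. By polarization,
$$Ph(X,X')=\tfrac12\big(h(q_iX,X')+h(X,q_iX')\big)\qquad(X,X'\in E_i).$$
Since $q_i$ is positive definite, $\nu_i$ is spanned by eigenvectors of $P$ with positive eigenvalues.

*Step 2: the parallel sections.* If $\xi$ is a parallel section, then $A_\xi$ is a Codazzi tensor commuting with $\mathcal A$. So $A_\xi\in\mathcal A$, by maximality.

Let $\eta_i\in\nu_i$ be the trace of $h$ on $E_i$. It is parallel, by the last assertion of Proposition 4.3. By (11), $\sum_{j\ne i}(\lambda_j-\lambda_i)^{-2}\langle\eta_i,\eta_j\rangle=\mathrm{tr}\,q_i>0$. So $\eta_i\ne0$, and $\langle\eta_i,\eta_i\rangle>0$ by Step 1.

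Suppose $\sum_jc_jm_jn_j=0$ and put $\xi=\sum_jc_j\eta_j$. Then $\langle\xi,\eta_i\rangle=\sum_jc_jm_jn_j(A_{\eta_i})=0$ for all $i$. So $A_\xi\in\mathcal A$ has zero trace on each $E_i$, and $\xi=0$. Hence there is a linear map $\iota$ from $\mathcal A^*$ to the parallel sections of $\nu$ with $\iota(m_jn_j)=\eta_j$.

We claim that $\langle\iota v,\iota v\rangle>0$ for $v\ne0$. Write $v=\sum_sc_sn_{j_s}$ with the $n_{j_s}$ linearly independent and all $c_s\ne0$. Let $F$ be their span and $I=\{j:n_j\in F\}$. On $F^*$, consider the function
$$y\longmapsto\sum_{j\in I}m_j\log|n_j(y)|-v(y),$$
a variant of the master functions of [22]. Choose a connected component of its domain contained in the orthant $\{c_sn_{j_s}(y)>0\text{ for all }s\}$. The function tends to $-\infty$ at the boundary of this component and at infinity, so it has a critical point $y$. With $a_j=n_j(y)$, we get $v=\sum_{j\in I}m_jn_j/a_j$ and
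$$\langle\iota v,\iota v\rangle=\sum_{j\in I}\frac{\langle\eta_j,\eta_j\rangle}{a_j^2}+\sum_{i,j\in I,\ i\ne j}\frac{\langle\eta_i,\eta_j\rangle}{a_ia_j}.$$

Let $c_{ijk}$ be the squared norm of $C$ on $E_i\times E_j\times E_k$. If $i,j\in I$ and $c_{ijk}\ne0$, then $k\in I$ by Proposition 4.1(1). By (5), the triple $\{i,j,k\}$ contributes to the second sum the term
$$\frac{4c_{ijk}}{a_ia_ja_k}\Big(\frac{a_i}{(\lambda_j-\lambda_i)(\lambda_k-\lambda_i)}+\frac{a_j}{(\lambda_i-\lambda_j)(\lambda_k-\lambda_j)}+\frac{a_k}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}\Big).$$
The bracket is a second divided difference. It vanishes because the points $(\lambda_i,a_i)$, $(\lambda_j,a_j)$, $(\lambda_k,a_k)$ are collinear. This proves the claim.

It follows that $v\mapsto A_{\iota v}$ is an isomorphism $\mathcal A^*\to\mathcal A$. So every parallel section is of the form $\iota v$, and every nonzero one has positive square.

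*Step 3: conclusion.* The positive definite form $\mathrm{tr}(A_\xi A_{\xi'})$ on $\nu$ is parallel, by Proposition 4.3. Diagonalizing $\langle\,,\rangle$ with respect to it gives a parallel orthogonal splitting $\nu=\nu^+\oplus\nu^-$ into a positive and a negative definite subbundle.

By (17), $R^\perp(E_i,E_j)=0$ for $i\ne j$, and $R^\perp(E_i,E_i)\nu^-\subset\nu^-\cap\nu_i$. This intersection is zero by Step 1. So $\nu^-$ is flat. As $M$ is simply connected, $\nu^-$ is spanned by parallel sections, and Step 2 gives $\nu^-=0$. ∎

We come to the main result.

**Theorem 4.1.** *Let $M$ be a simply connected Riemannian manifold with irreducible holonomy which carries a Codazzi tensor with constant eigenvalues and higher rank. Then there are a real flag manifold $K\cdot x$ with $\dim\mathfrak a_x\ge3$ and a local isometry $f:M\to K\cdot x$. The Codazzi tensors of $M$ are exactly the pullbacks of the tensors $A^y$, $y\in\mathfrak a_x$, given by (10). If $M$ is complete, then $f$ is the universal covering, and the Lie algebra of the isometry group of $M$ is $\mathfrak k$.*

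*Proof.* By Propositions 4.3 and 4.4 and the fundamental theorem of submanifold theory, there is an isometric immersion $f:M\to\mathbb R^N$ with normal bundle $\nu$ and second fundamental form $h$. It is full because $h$ spans $\nu$. It has constant principal curvatures and $\dim\mathcal A\ge3$ independent parallel normal fields. By Theorem 2.1, $f$ is a local isometry into a real flag manifold $K\cdot x$. By Proposition 4.4, $\mathcal A=\{f^*A^y:y\in\mathfrak a_x\}$.

Let $A'$ be any Codazzi tensor on $M$, and let $X\in E_i$, $Z\in E_k$ with $i\ne k$. For $Y,Y'\in E_j$ with $j\ne i,k$, relation (3) for $A'$ and the Gauss equation give
$$\langle h(A'X,Z)-h(X,A'Z),h(Y,Y')\rangle=0.$$
By (16), $h(A'X,Z)=h(X,A'Z)$. Pairing with the section $\xi$ for which $A_\xi=A$, we get $(\lambda_i-\lambda_k)\langle A'X,Z\rangle=0$. So $A'$ commutes with $\mathcal A$, and it belongs to $\mathcal A$.

Suppose now that $M$ is complete. Then $f$ is a covering. Isometries of $M$ preserve $\mathcal A$, so they permute the $E_i$. Those in the identity component preserve each $E_i$, and hence $A$ and $\Gamma$. By the uniqueness of $f$, they extend to isometries of $\mathfrak p$ which preserve $K\cdot x$ and therefore fix its barycentre $0$.

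Let $K'\supset K$ be the identity component of the group of orthogonal maps preserving $K\cdot x$. It is irreducible and is not transitive on the unit sphere. By Simons' theorem on non transitive irreducible holonomy systems [19], it preserves the curvature tensor of the symmetric space associated with $\mathfrak u$. Hence $K'=K$. ∎

**Corollary 4.1.** *A manifold as in Theorem 4.1 is locally homogeneous. If it is complete, it covers a compact homogeneous space.*

The converse of Theorem 4.1 also holds.

**Proposition 4.5.** *If $\dim\mathfrak a_x\ge3$, the universal cover of $K\cdot x$ is irreducible, and $A^y$ has higher rank for all $y\in\mathfrak a_x\setminus\mathbb Rx$.*

*Proof.* Only irreducibility needs proof. Put $A=A^y$ and let $h$ be the second fundamental form. Suppose the universal cover is reducible. Then there is a proper nonzero parallel distribution $V$ invariant under $A$ and $\mathfrak k$: an eigenbundle if $A$ is parallel, and a factor in Theorem 3.1 otherwise.

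We have $h(E_i,E_j)=0$ for $i\ne j$. Let $X\in V\cap E_i$, $Y\in V^\perp\cap E_i$ and $\xi=h(X,Y)$, at the point $x$. The Gauss equation gives $A_\xi=0$ on $E_i^\perp$. With $z=y-\lambda_ix$, this means that $\xi$ commutes with $\mathfrak k_\alpha$ whenever $\alpha(z)\ne0$. It also commutes with $z$, and hence with $[z,\mathfrak u]$. This subspace generates the simple algebra $\mathfrak u$, so $\xi=0$.

Thus $h(V,V^\perp)=0$. By Moore's lemma [16], $V$ and $V^\perp$ span orthogonal subspaces of $\mathfrak p$. These are $K$-invariant, which is impossible. ∎

## 5. Euclidean Lie algebras with a Codazzi operator of higher rank

We identify a Euclidean Lie algebra $(\mathfrak g,\langle\,,\rangle)$ with its simply connected Lie group, endowed with the left invariant metric. A *Codazzi operator* is a left invariant Codazzi tensor.

**Theorem 5.1.** *The irreducible Euclidean Lie algebras carrying a Codazzi operator of higher rank are exactly the following, with the metric given by (10):*

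1. *$\mathfrak g=\mathfrak k$, where $\mathfrak u$ is split of rank at least $3$ and $x$ is regular;*
2. *$\mathfrak g=\mathfrak{su}(n)$, $n\ge4$, identified with $\mathfrak k/\mathfrak k_x$, where $\mathfrak u=\mathfrak{sp}(n,\mathbb R)$ and exactly one positive root, a long one, vanishes at $x$.*

*Their Codazzi operators are the $A^y$. In particular, the Lie algebras which occur are*
$$\mathfrak{so}(n),\quad\mathfrak{su}(n),\quad\mathfrak{so}(n)\oplus\mathfrak{so}(n)\qquad(n\ge4),$$
$$\mathfrak u(n),\quad\mathfrak{so}(n)\oplus\mathfrak{so}(n+1)\qquad(n\ge3),$$
$$\mathfrak{sp}(4),\qquad\mathfrak{sp}(3)\oplus\mathfrak{su}(2).$$

*Proof.* In both cases $\mathfrak k=\mathfrak g\oplus\mathfrak k_x$ and $\dim\mathfrak a_x\ge3$, so these are examples by Proposition 4.5.

Conversely, by Theorem 4.1, $\mathfrak g$ is a subalgebra of $\mathfrak k$ with $\mathfrak k=\mathfrak g\oplus\mathfrak k_x$ as vector spaces, and $\dim\mathfrak a_x\ge3$. By a theorem of Ozeki [18] and Koszul [13], $\mathfrak k$ is then the direct sum of two ideals onto which $\mathfrak g$ and $\mathfrak k_x$, respectively, project isomorphically. If $\mathfrak k_x=0$, we are in case 1. Otherwise $\mathfrak k$ is not simple. Since $\mathfrak u$ has real rank at least $3$, the tables of [12, Appendix C] leave the following possibilities.

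*Classical algebras.* These are $\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$, $\mathfrak{sp}(p,q)$ with $p\ge q\ge3$, $\mathfrak{sp}(n,\mathbb R)$ and $\mathfrak{so}^*(2n)$. For generic $y\in\mathfrak a_x$, the matrix $y^2$ commutes with $\mathfrak k_x$ and has at least three distinct eigenvalues on each of the standard $\mathfrak k$-modules $\mathbb F^p,\mathbb F^q$ or $\mathbb C^n$. So $\mathfrak k_x$ cannot project onto a simple ideal of $\mathfrak k$. (In $\mathfrak{so}(4)$, a subalgebra preserving three blocks is abelian.)

Hence $\mathfrak k_x$ is one-dimensional and projects onto the centre of $\mathfrak k$. For $\mathfrak{su}(p,q)$ and $\mathfrak{so}^*(2n)$, we have $\dim\mathfrak k_0\ge2$, so $\mathfrak u=\mathfrak{sp}(n,\mathbb R)$. Then $\mathfrak k_x=\mathfrak k_\alpha$ for one root $\alpha$, which is long because $\mathfrak k_\alpha\not\subset\mathfrak{su}(n)$. This is case 2.

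*Exceptional algebras.* Here the real rank is at most $4$, so at most one positive root vanishes at $x$. Thus $\mathfrak k_0\subset\mathfrak k_x$, with codimension at most the largest root multiplicity $m$:

| $\mathfrak u$ | $\mathfrak k$ | $\mathfrak k_0$ | $m$ |
|---|---|---|---|
| $\mathfrak f_{4(4)}$ | $\mathfrak{sp}(3)\oplus\mathfrak{su}(2)$ | $0$ | $1$ |
| $\mathfrak e_{6(2)}$ | $\mathfrak{su}(6)\oplus\mathfrak{su}(2)$ | $\mathbb R^2$ | $2$ |
| $\mathfrak e_{7(-5)}$ | $\mathfrak{so}(12)\oplus\mathfrak{su}(2)$ | $\mathfrak{su}(2)^3$ | $4$ |
| $\mathfrak e_{7(-25)}$ | $\mathfrak e_6\oplus\mathbb R$ | $\mathfrak{so}(8)$ | $8$ |
| $\mathfrak e_{8(-24)}$ | $\mathfrak e_7\oplus\mathfrak{su}(2)$ | $\mathfrak{so}(8)$ | $8$ |

In no case is $\mathfrak k_x$ isomorphic to a nonzero ideal of $\mathfrak k$.

The final list consists of the maximal compact subalgebras of the split algebras of rank at least $3$, together with the $\mathfrak{su}(n)$. ∎

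For $\mathfrak u=\mathfrak{sl}(n,\mathbb R)$, the eigenvalues of $A^y$ on $\mathfrak{so}(n)$ are the slopes of the lines joining $n$ points $(x_a,y_a)$ of the plane. Take $n=4$, with the origin and the three collinear points $\frac c{\lambda_a-\lambda_4}(1,\lambda_a)$, $a=1,2,3$. This gives the operators $\mathrm{Diag}(\lambda_1,\lambda_2,\lambda_3,\lambda_4,\lambda_4,\lambda_4)$ found in [1].

We end with two results which concern rank two as well. By [7], a symmetric operator with eigenspaces $\mathfrak g_i$ is Codazzi if and only if
$$(\lambda_i-\lambda_k)^2\langle[u,v],w\rangle+(\lambda_i-\lambda_j)^2\langle[u,w],v\rangle=0 \tag{18}$$
for all $i,j,k$ and all $u\in\mathfrak g_i$, $v\in\mathfrak g_j$, $w\in\mathfrak g_k$. The first result extends the theorem of [6] on solvable Lie algebras.

**Proposition 5.1.** *If $\mathfrak g$ has no subalgebra isomorphic to $\mathfrak{su}(2)$, then every Codazzi operator on $\mathfrak g$ is parallel.*

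*Proof.* By Theorem 3.1, $\mathcal N^\perp$ is a totally geodesic subalgebra, so we may assume $\mathcal N=0$. By (18), $\mathfrak g_i$ acts on $\mathfrak g/\mathfrak g_i$ by maps that are skew-symmetric for $|(A-\lambda_i)\cdot|^2$. This action is faithful, by (12). So $\mathfrak g_i$ is compact, and hence abelian.

The scalar curvature of $\mathfrak g$ is the sum of those of the $\mathfrak g_i$ [7], so it vanishes. The group is diffeomorphic to a Euclidean space, and a homogeneous metric with zero scalar curvature on such a space is flat [2]. By (11), all the $q_i$ vanish, so $A$ is parallel. ∎

The second result shows that the hypothesis on the rank is necessary.

**Proposition 5.2.** *Let $\mathfrak s$ be a compact simple Lie algebra with Killing form $\beta$, and let $\lambda_1,\lambda_2,\lambda_3$ be distinct. In $\mathfrak g=\mathfrak s\oplus\mathfrak s\oplus\mathfrak s$, put*
$$\epsilon_1u=(0,u,u),\qquad\epsilon_2u=(u,0,u),\qquad\epsilon_3u=(u,u,0).$$
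*Make the subspaces $\mathfrak g_i=\epsilon_i\mathfrak s$ orthogonal, with $|\epsilon_iu|^2=-(\lambda_j-\lambda_k)^2\beta(u,u)$ for $\{i,j,k\}=\{1,2,3\}$. Then $\mathfrak g$ is irreducible, and $A=\bigoplus_i\lambda_i\,\mathrm{Id}_{\mathfrak g_i}$ is a non parallel Codazzi operator of rank two.*

*Proof.* We have $[\epsilon_iu,\epsilon_iv]=\epsilon_i[u,v]$ and $[\epsilon_iu,\epsilon_jv]=\frac12(\epsilon_i+\epsilon_j-\epsilon_k)[u,v]$. So (18) follows from the invariance of $\beta$, and $C\ne0$ by (12).

The diagonal adjoint action preserves the factors in Theorem 3.1 and is irreducible on each $\mathfrak g_i$. A non parallel factor has at least three eigenvalues, so it is the whole of $\mathfrak g$. Finally, $\mathfrak g$ has three isomorphic simple ideals and no others, so it is not in the list of Theorem 5.1. ∎
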